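\documentclass{amsart}

\usepackage{amsfonts,amssymb,amsmath}
\usepackage[utf8]{inputenc}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}

\title{Real tight lens spaces of type $B$ via a single bypass computation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 57K33, 32S25}

\begin{abstract}
We classify the real tight contact structures on every lens space $L(p,q)$ with respect to the half-turn about a core circle, the real structure of type~$B$. Up to equivariant isotopy there is at most one, and the continued fraction of $p/(p-q)$ decides whether there is one. This gives a short proof of the counts for $L(p,\pm1)$ in the main theorem of Onaran and \"Ozt\"urk. It also shows that the existence criterion and one of the fillability claims in that theorem are false as stated, and corrects them. The proof rests on one bypass computation on a torus with a single dividing curve.
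\end{abstract}


\maketitle

\section{Introduction}

An orientation preserving involution $c$ of an oriented 3-manifold is called a real structure. A positive contact structure is called real if it is the kernel of a form $\alpha$ with $c^*\alpha=-\alpha$. The model example is the link of an isolated surface singularity with real equations, equipped with complex conjugation and the complex tangencies. Real contact manifolds arising in this way are said to be real Milnor fillable.

The classification of real tight structures was begun by \"Ozt\"urk and Salepci \cite{os}, who set up invariant convex surface theory and treated the 3-ball. More recently Torresani \cite{to} has studied $\R^3$, the ball, $S^3$ and $S^2\times S^1$. Lens spaces were taken up by Onaran and \"Ozt\"urk \cite{oo}. A real structure on $L(p,q)$ is of type~$B$ if it is the half-turn about a core circle of a genus-1 Heegaard decomposition \cite{hr}. The main theorem of \cite{oo} (Theorem~1 of the arXiv version of April 2021, to which we refer throughout) makes three assertions about $B$-real tight structures, counted up to equivariant isotopy.

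\begin{enumerate}
\item[(i)] There is exactly one on $L(p,p-1)$, exactly one on $L(p,1)$ for $p$ even, and at most one on $L(p,1)$ for $p$ odd.
\item[(ii)] There is one on $L(p,q)$ if and only if $q=1$ or $q=p-1$.
\item[(iii)] Those on $L(p,p-1)$ and on $L(p,1)$, $p$ even, are real Milnor fillable.
\end{enumerate}

Here we obtain (i) from a classification for all $p$ and $q$. Assertions (ii) and (iii) cannot be proved as they stand, because they are false in general; the classification gives their correct form. For coprime $p>q>0$ write
$$
\frac{p}{p-q}=[b_1,\ldots,b_n]=b_1-\cfrac{1}{b_2-\cdots-\cfrac{1}{b_n}},\qquad b_i\geq 2 .
$$

\begin{theorem}\label{main}
(Sections~\ref{lens} and~\ref{sing})
\begin{enumerate}
\item[(a)] Up to equivariant isotopy, $L(p,q)$ has at most one $B$-real tight structure.
\item[(b)] It has one if and only if
\begin{equation}\tag{$*$}\label{star}
n \text{ is odd, and for every odd } i<n,\ b_i \text{ is even and } b_{i+1}=2 .
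\end{equation}
\item[(c)] This structure is real Milnor fillable if and only if $q=p-1$. In that case it is the link of the singularity $x^p=y^2+z^2$.
\end{enumerate}
\end{theorem}

For $q=p-1$ the continued fraction is $[p]$, and for $q=1$ it is $[2,\ldots,2]$ with $p-1$ entries. So (i) follows, and so does (iii) for $L(p,p-1)$. The theorem also decides the case left open in (i): for $p$ odd there is no $B$-real tight $L(p,1)$. This refutes one direction of (ii). The other fails for $L(7,2)$ and $L(10,3)$, where $7/5=[2,2,3]$ and $10/7=[2,2,4]$. Finally, (iii) fails for $L(p,1)$ when $p>2$ is even. Remark~\ref{check} confirms both failures of (ii) independently of our proof.

The argument in \cite{oo} classifies real tight solid tori for three different involutions by a case analysis of basic and double slices, building on \cite{os}. It then uses equivariant surgery and Thurston--Bennequin numbers computed from resolution graphs. We need none of these steps. Instead we divide a Heegaard torus by $c$. In the quotient the dividing set is a \emph{single} curve, so a bypass has no sign and there is no choice to make; this is the reason for uniqueness. Computing the effect of that one bypass (Lemma~\ref{pair}) gives both the obstruction and the construction. All the contact topology that we quote in the proof is non-equivariant.

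The plan of removing a neighborhood of the real knot and stripping off symmetric pairs of bypasses is taken from \cite{os} and \cite{oo}, and goes back to Honda \cite{ho}. Lemma~\ref{nbhd} is due to \cite{os}; we include its short proof. As we recall it, Crombecque's thesis \cite{cr} applies convex surfaces to non-coorientable contact structures. We have not consulted it, and the computation in Lemma~\ref{pair} may have a counterpart there.

\section{Preliminaries}
\label{prel}

Let $T=\R^2/\Z^2$, let $\mu,\lambda$ be a basis of $\Z^2$, and put $\mu'=q\mu-p\lambda$. We obtain $M=L(p,q)$ from $T\times[0,1]$ by collapsing the circles of direction $\mu$ in $T\times\{0\}$ and those of direction $\mu'$ in $T\times\{1\}$. These two tori become the cores $K$ and $K'$. We orient $M$ as the $-p/q$ surgery on the unknot. The torus $\Sigma=T\times\{\frac12\}$ splits $M$ into solid tori $H\supset K$ and $H'\supset K'$.

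The group $T$ acts on $M$ by translations, and the real structure $c$ is the translation by $\mu/2$. On $H$ it is the half-turn about $K$. On $H'$ it is free if $p$ is odd, and is the half-turn about $K'$ if $p$ is even. Exchanging the names of the cores replaces $q$ by its inverse modulo $p$, so the half-turns about both cores are covered.

We write $\equiv$ for congruence modulo $2\Z^2$, and $\wedge$ for the skew form with $\lambda\wedge\mu=1$. Set
$$
v_0=\mu,\qquad v_1=\mu-\lambda,\qquad v_{i+1}=b_iv_i-v_{i-1}\quad(1\leq i\leq n).
$$
Then $v_i\wedge v_{i+1}=1$ and $v_{n+1}=\mu'$; this is the usual Farey path from $\mu$ to $\mu'$. Since all $b_i\geq2$,
\begin{equation}\label{mono}
\mu\wedge v_i \text{ strictly increases from $0$ to $p$,}\qquad
v_i\wedge\mu' \text{ strictly decreases from $p$ to $0$.}
\end{equation}

\subsection{Convex surfaces}

We use the basic tools of Giroux's theory \cite{gi} as presented in \cite[Section~3]{ho}: convex perturbation, flexibility, Legendrian realization, edge-rounding, and the fact that a convex torus in a tight manifold has no contractible dividing curve. We also use four standard facts, none of which involves a real structure.

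\begin{enumerate}
\item[(F1)] Two tight structures on a ball that agree near the boundary are isotopic relative to the boundary \cite{el}. The same holds on a solid torus whose convex boundary has two dividing curves, each meeting the meridian once \cite[Theorem~2.3]{ho}.

\item[(F2)] In a tight manifold, a convex disk with Legendrian boundary of twisting at most $-2$ provides a bypass along its boundary. A convex annulus with boundary twistings $t_0<t_1\leq0$ provides a bypass along the end with twisting $t_0$ \cite[Section~3.4]{ho}.

\item[(F3)] Let $\delta$ be a Legendrian arc on a convex surface, meeting the dividing set at its endpoints and at one interior point. A bypass along $\delta$ can always be attached abstractly. Up to isotopy, the contact structure near a bypass half-disk depends only on $\delta$ and the side of attachment. The attachment changes the surface only near the half-disk, and gives a convex surface whose dividing set is described by rule \eqref{rule} below. On a torus with two dividing curves, an attachment that changes their slope adds a basic slice. See \cite[Sections~3.4 and~4.3]{ho} and \cite{oz}.

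\item[(F4)] For a tight structure on $M$, the dividing curves of a convex torus parallel to $\Sigma$ have class $\pm v$, where $\mu\wedge v>0$ and $v\wedge\mu'>0$. Conversely, take standard neighborhoods of $K$ and $K'$ with dividing classes $v_1$ and $v_n$, and join them by basic slices from $v_i$ to $v_{i+1}$, $1\leq i<n$, with arbitrary signs. The result is tight. See \cite{gi2} and \cite[Theorem~2.1 and Section~4]{ho}.
\end{enumerate}

\subsection{Real neighborhood theorems}

The vector field in Moser's argument is determined by the given path of forms. For real forms it is therefore invariant, and it stays so when cut off by an invariant function. We will also often extend an isotopy supported in a set $U$ with $U\cap cU=\emptyset$ to an equivariant one by copying it to $cU$.

There are two models. A framing $v$ of $K$, that is, a class with $\mu\wedge v=1$, identifies $H$ with $\R/\Z\times D^2$. In coordinates $(s,u_1,u_2)$ we have the real form
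\begin{equation}\label{knot}
du_2-u_1\,ds .
\end{equation}
The tubes around $K$ have convex boundary with two dividing curves of class $v$.

Next let $v$ and $r\neq\pm v$ be primitive classes with $\mu\wedge v$ odd. Let $y\colon T\to\R/\Z$ be given by $y(u)=v\wedge u$, and let $\rho$ be a constant 1-form with kernel $r$. For the appropriate sign of $\rho$,
\begin{equation}\label{torus}
\sin(2\pi y)\,dt+\cos(2\pi y)\,\rho
\end{equation}
is a positive contact form near $\Sigma$. It is real because $c$ shifts $y$ by $\frac12$. We call it the \emph{standard form} with dividing class $v$ and rulings $r$. Its dividing set is $\Gamma=\{2y\in\Z\}$. A \emph{ruling segment} is an arc of direction $r$ with its endpoints and exactly one interior point on $\Gamma$.

We say that a real contact structure \emph{has class} $v$ if $\Sigma$ is convex with two dividing curves of class $v$.

\begin{lemma}\label{nbhd}
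Let $\xi$ be a real contact structure on $M$.
\begin{enumerate}
\item[(a)] The knot $K$ is Legendrian. After an equivariant isotopy supported near $K$, the cooriented structure $\xi$ is given near $K$ by \eqref{knot}, with $v$ the contact framing.
\item[(b)] If $\xi$ has class $v$, then $\mu\wedge v$ is odd. An equivariant isotopy supported near $\Sigma$ puts $\xi$ in standard form there, with any prescribed rulings $r\neq\pm v$.
\end{enumerate}
The same holds for $K'$ when $p$ is even, and for every torus $T\times\{t\}$, $0<t<1$.
\end{lemma}

\noindent{\it Proof:}
(a) Since $c$ fixes $K$, a real form vanishes on $TK$. Fiberwise rotations of the normal bundle of $K$ commute with $c$. Using them and a rescaling, we make the form agree with \eqref{knot} at the points of $K$. The segment between the two forms then consists of real contact forms near $K$, and Moser's argument applies.

(b) If $X$ is a contact vector field transverse to $\Sigma$, then $X+c_*X$ is an invariant one. In its flow coordinates $\xi=\ker(\beta+f\,dt)$, where the form $\beta$ and the function $f$ on $\Sigma$ change sign under $c$. As $c$ is a translation exchanging $\{f>0\}$ and $\{f<0\}$, it exchanges the two dividing curves. Their image in $\Sigma/c$ is one essential curve, which we straighten. It follows that $\mu\wedge v$ is odd, and after rescaling we have $f=\sin2\pi y$. The contact condition $f\,d\beta+\beta\wedge df>0$ is convex in $\beta$, so we may interpolate linearly between $\beta$ and $\cos(2\pi y)\rho$. Moser's argument turns this path into an isotopy, exactly as in the flexibility theorem.
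\hfill$\Box$

\section{Real tight solid tori}
\label{solid}

\subsection{A symmetric pair of bypasses}

\begin{lemma}\label{pair}
Let $\Sigma$ be in standard form with dividing class $v$ and rulings $r$, and let $w\in\Z^2$ satisfy
\begin{equation}\label{step}
v\wedge w=1,\qquad 0<w\wedge r<v\wedge r .
\end{equation}
Then every ruling segment $\delta$ is disjoint from $c\delta$. Attach bypasses along $\delta$ and $c\delta$ on the side of $H'$. If $w\equiv\mu$, the new dividing set consists of two curves of class $2w-v$. Otherwise it has a contractible component.
\end{lemma}

\noindent{\it Proof:}
Give the point $xv+yw$ the coordinates $(x,y)$. The rulings have direction $(-\tau,1)$, where $\tau=(w\wedge r)/(v\wedge r)\in(0,1)$. Since $\mu\wedge v$ is odd, $\mu\equiv w+\eps v$ with $\eps\in\{0,1\}$, and $c$ is the translation by $(\frac\eps2,\frac12)$. After a translation, $\delta$ meets $\Gamma$ at the points
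$$
P_j=\tfrac j2(-\tau,1),\qquad j=-1,0,1 .
$$
Cut $\Gamma$ at $P_j$, and call the loose ends on the left and on the right $L_j$ and $R_j$. The bypass reconnects these ends by three arcs running alongside $\delta$:
\begin{equation}\label{rule}
L_1L_0,\qquad L_{-1}R_1,\qquad R_0R_{-1}.
\end{equation}
(This is the handedness for the side of $H'$. A single bypass then gives two curves of class $w$, in accordance with \cite[Lemma~3.15]{ho}.)

Now pass to the torus $\Sigma/c$. There $\Gamma$ becomes one circle $\R/\Z$, on which $P_j$ has position $-j(\tau+\eps)/2$. These three positions are distinct, so $\delta$ projects injectively and $\delta\cap c\delta=\emptyset$. The two attachments become a single application of \eqref{rule}.

Suppose $\eps=0$. The cyclic order from left to right is $P_1,P_0,P_{-1}$. The old arcs are $R_1L_0$, $R_0L_{-1}$ and $R_{-1}L_1$, of lengths $\frac\tau2$, $\frac\tau2$ and $1-\tau$. So the new dividing set is the single curve
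$$
L_1\,L_0\,R_1\,L_{-1}\,R_0\,R_{-1}\,L_1 .
$$
It goes $1+2+1$ steps down $\delta$, leftwards through the first two old arcs, and rightwards through the third. Its class is $-2(-\tau,1)+(1-2\tau,0)=(1,-2)$. Hence it lifts to two curves of class $\pm(2w-v)$.

Suppose $\eps=1$. The cyclic order is $P_{-1},P_0,P_1$, and the old arcs $R_{-1}L_0$ and $R_0L_1$ both have length $\frac{1-\tau}2$. The new component
$$
L_1\,L_0\,R_{-1}\,R_0\,L_1
$$
goes one step down, left, one step up, and equally far right. It is contractible, and so are its lifts.
\hfill$\Box$

\subsection{Stripping off a double slice}

Let $\xi$ be a real tight structure on $M$. If $p$ is even, let $v'$ be the contact framing of the real knot $K'$, with $v'\wedge\mu'=1$. From now on we put
$$
r=\mu'\quad(p\text{ odd}),\qquad r=v'+\mu'\quad(p\text{ even}).
$$
In both cases $\mu\wedge r$ is odd.

\begin{prop}\label{strip}
Suppose that $\xi$ has class $v$ and that $w$ satisfies \eqref{step}. Then $w\equiv\mu$, and $\xi$ is equivariantly isotopic to a structure of class $2w-v$. If two such structures have the same $r$ and agree near $H$, the isotopies can be chosen so that the resulting structures again agree near $H$.
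\end{prop}

\noindent{\it Proof:}
Put $\Sigma$ in standard form with rulings $r$. If $p$ is odd, let $S$ be the meridional disk of $H'$ bounded by a ruling. If $p$ is even, take a small standard neighborhood $N'$ of $K'$, put $\partial N'$ in standard form with rulings $r$, and let $S$ be a vertical annulus from a ruling of $\Sigma$ to a ruling of $\partial N'$. Since $\mu\wedge r$ is odd, $S\cap cS=\emptyset$. This remains true when $S$ is perturbed to be convex.

The twisting of $S$ is $-v\wedge r\leq-2$ along $\Sigma$, and $-v'\wedge r=-1$ along $\partial N'$. By (F2) there is a bypass $D$ along a ruling segment $\delta$ of $\Sigma$, disjoint from the bypass $cD$. Attaching both symmetrically gives an invariant convex torus, which an equivariant isotopy carries to $\Sigma$. As $\xi$ is tight, Lemma~\ref{pair} shows that $w\equiv\mu$ and that the new class is $2w-v$.

Now let two structures agree near $H$. The translations in the direction $v$ preserve \eqref{torus} and commute with $c$. Cutting off their Hamiltonian by a function of $t$ extends them to equivariant contact isotopies of $M$. Together with $c$ they act transitively on the ruling segments. So the two structures have bypasses along the \emph{same} segment $\delta$, each disjoint from its image under $c$. Both half-disks shrink into a collar of $\delta$, so an equivariant isotopy fixing $H$ makes them coincide. By (F3), applied near $D$ and copied to $cD$, we may then assume that the structures agree near $H\cup D\cup cD$. The same new torus now serves for both.
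\hfill$\Box$

\section{Real tight lens spaces of type $B$}
\label{lens}

\subsection{Upper bounds}

We prove Theorem~\ref{main}(a) and the necessity of \eqref{star}. Let $\xi$ be a real tight structure on $M$.

\medskip
\noindent{\em Step 1: the contact framing of $K$ is $v_1$.}
By (F4) and \eqref{mono}, this framing is $v=v_1+k\mu$ with $k\geq0$. Likewise $v'=v_n+k'\mu'$ with $k'\geq0$ if $p$ is even. For either parity the numbers $d_i=v_i\wedge r$ thus satisfy $d_n>0\geq d_{n+1}$. Since $d_{i-1}=b_id_i-d_{i+1}$, we get
\begin{equation}\label{dec}
d_0>d_1>\cdots>d_n>0 .
\end{equation}
By Lemma~\ref{nbhd}(a) and a radial expansion, we may assume that $\xi$ is the model \eqref{knot} near $H$, and so has class $v$. If $k>0$, then $w=v-\mu$ satisfies \eqref{step}, because $w\wedge r=d_1+(k-1)d_0$ and $v\wedge r=d_1+kd_0$. Proposition~\ref{strip} gives $w\equiv\mu$, that is, $v\equiv0$, which is absurd. Hence $v=v_1$.

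If $p$ is even the two cores play symmetric roles, so $v'=v_n$. Thus all real tight structures have the same $r$, and any two can be made to agree near $H$ with class $v_1$.

\medskip
\noindent{\em Step 2: from $v_1$ to $v_n$.}
Suppose that $\xi$ has class $v_i$, where $i<n$ is odd and $v_{i-1}\equiv\mu$. This holds for $i=1$ unless $n=1$. By \eqref{dec}, Proposition~\ref{strip} applies with $w=v_{i+1}$. It gives $v_{i+1}\equiv\mu$. Then $b_iv_i=v_{i-1}+v_{i+1}\equiv0$, so $b_i$ is even. It also gives the new class
$$
u=2v_{i+1}-v_i=v_{i+2}-(b_{i+1}-2)v_{i+1}.
$$
By \eqref{mono} we have $\mu\wedge u>0$, so (F4) requires $u\wedge\mu'>0$. By \eqref{mono} again, this forces $b_{i+1}=2$ and $i+2\leq n$. So $u=v_{i+2}$, and we can repeat the step until we reach $v_n$.

This proves \eqref{star}. It also shows that any two real tight structures $\xi_0,\xi_1$ can be made to agree near $H$ with class $v_n$.

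\medskip
\noindent{\em Step 3: the remaining solid torus.}
If $p$ is odd, let $S$ be the convex meridional disk used in Proposition~\ref{strip}. Its twisting is $-v_n\wedge\mu'=-1$, so for both structures its dividing set is a single arc.

If $p$ is even, use Lemma~\ref{nbhd} to make $\xi_0$ and $\xi_1$ agree near $N'$ as well. Let $S$ be a convex annulus as before, but for the rulings $r'=v_n-\mu'$. Again $S\cap cS=\emptyset$, and the twisting is $-1$ at both ends. The two dividing arcs of $S$ run from one end to the other. Otherwise the core of $S$ could be Legendrian realized with twisting $0$, and a convex torus through it, parallel to $\Sigma$, would have dividing class $r'$. This is excluded by (F4), since $\mu\wedge r'<0<r'\wedge\mu'$. So the dividing sets of $S$ for $\xi_0$ and $\xi_1$ differ by a power of the Dehn twist of $S$. We remove this difference by an equivariant isotopy which translates $N'$ through full turns in the direction $r'$, interpolated by translations on the tori between $H$ and $N'$.

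In both cases flexibility on $S$, copied to $cS$, makes $\xi_0=\xi_1$ near $H\cup S\cup cS$, and near $N'$ if $p$ is even. What is left consists of two disjoint pieces $Y$ and $cY$.

For $p$ odd, $Y$ is a ball. For $p$ even, $Y$ is the product of a square and a circle of direction $r'$, with two dividing arcs crossing each of its four faces. Follow a dividing curve once around the square and record its displacement along the circle. The contributions of the faces in $\Sigma$ and $\partial N'$ cancel, and so do those of $S$ and $cS$. The four rounded edges contribute a quarter turn each, all of the same sign. So $\partial Y$ has two dividing curves, each meeting the meridian once.

By (F1), $\xi_0$ and $\xi_1$ are isotopic on $Y$ relative to the boundary. Copying this isotopy to $cY$ proves Theorem~\ref{main}(a).
\hfill$\Box$

\subsection{Lower bounds: construction via bypass pairs}

Assume \eqref{star}. Then $v_{i+1}\equiv\mu$ and $v_{i+2}=2v_{i+1}-v_i$ for every odd $i<n$. Start from the model \eqref{knot} with framing $v_1$. For $i=1,3,\ldots,n-2$ in turn, put the boundary in standard form with rulings $\mu'$. Attach abstractly a bypass along a ruling segment $\delta$, and its mirror copy along $c\delta$. By \eqref{mono}, Lemma~\ref{pair} applies with $w=v_{i+1}$. The dividing class passes from $v_i$ through $v_{i+1}$ to $v_{i+2}$, so by (F3) we have added two basic slices. In the end we have a real contact structure on $H$ with class $v_n$.

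Since $\mu\wedge v_n$ is odd, $\mu\equiv\mu'+\eps v_n$ with $\eps\in\{0,1\}$. In the coordinates on $H'$ given by the framing $v_n$ we thus have
$$
c(s,u_1,u_2)=(s+\tfrac\eps2,-u_1,-u_2),
$$
so the form \eqref{knot} is real on $H'$ too. Put both boundaries in standard form and glue. The resulting real contact structure on $M$ is tight by (F4). This completes the proof of Theorem~\ref{main}(b).
\hfill$\Box$

\begin{remark}\label{check}
Both failures of (ii) can be checked without Lemma~\ref{pair}.

As $c$ is isotopic to the identity, a $B$-real structure is isotopic to itself with the opposite coorientation. The tight structures on $L(p,1)$ are classified by the rotation numbers $2-p,4-p,\ldots,p-2$ \cite{ho}, and reversing the coorientation negates this number. For $p$ odd it is never $0$.

In $S^3\subset\C^2$ with complex conjugation, the circles $U_1=S^3\cap\R^2$ and $U_2=S^3\cap i\R^2$ form an invariant Legendrian Hopf link. Stabilize $U_2$ symmetrically at two antipodal points. Equivariant Legendrian surgery on both components has framings $-2$ and $-4$, and gives a $B$-real Stein fillable $L(7,2)$.

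The complement of the stabilized $U_2$ is a real tight solid torus with real core and boundary slope $-3$. It contains a real tight double slice, although \cite[Section~3.3]{oo} asserts that there is none. That assertion is the source of the ``only if'' in (ii).
\end{remark}

\begin{remark}
Steps 1 and 3 also apply to $S^3$, with $p=1$, $q=0$ and $n=b_1=1$, and give a unique real tight structure. This agrees with \cite[Section~4.1]{oo}, and disagrees with the infinite count for $S^3$ stated in \cite{to}. We use neither result.
\end{remark}

\section{Construction for $q=p-1$ via surface singularities}
\label{sing}

It remains to prove Theorem~\ref{main}(c). Let $\zeta=e^{2\pi i/p}$, and let $G$ be the group generated by $(z_1,z_2)\mapsto(\zeta z_1,\bar\zeta z_2)$. The equations
$$
(x,\;y+iz,\;y-iz)=(z_1z_2,\;z_1^p,\;z_2^p)
$$
identify the singularity $\{x^p=y^2+z^2\}$ with $\C^2/G$. Complex conjugation of $(x,y,z)$ lifts to $\sigma(z_1,z_2)=(\bar z_2,\bar z_1)$, and radial projection in $\C^2$ identifies the link equivariantly with $S^3/G=L(p,p-1)$.

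In the real-linear coordinates $w_\pm=z_1\pm\bar z_2$, the group $G$ acts by scalars and $\sigma(w_+,w_-)=(w_+,-w_-)$. So $\sigma$ induces the half-turn about a core of the Heegaard decomposition along $|w_+|=|w_-|$, and is of type~$B$. The contact structure of the link is real, and it is tight because it is fillable. By part (a) it is the $B$-real tight structure on $L(p,p-1)$.

Conversely, a Milnor fillable structure is universally tight \cite{lo}. For $q\neq p-1$ there are exactly two isotopy classes of universally tight structures on $L(p,q)$, and reversing the coorientation exchanges them \cite[Proposition~5.1]{ho}. Neither contains a $B$-real structure, since $c$ reverses the coorientation and is isotopic to the identity.
\hfill$\Box$

\begin{remark}
The signs in the equation matter. For $x^p=y^2-z^2$, the equation given for type~$B$ in \cite{oo}, conjugation lifts to $(z_1,z_2)\mapsto(\bar z_1,\bar z_2)$. This inverts the fundamental group $G$, so it is not of type~$B$ when $p>2$.
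\end{remark}

\end{document}
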